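\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{que}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\lambda}
\newcommand{\La}{\varLambda}
\newcommand{\Si}{\varSigma}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\oD}{\overline D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Growth of common hypercyclic functions]{Growth of common hypercyclic functions for translation operators with large gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

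\begin{abstract}
Consider non-zero complex numbers $\la_n\to\infty$. Assume that for each $M>0$ some subsequence has moduli which increase by more than $M$ at each step and whose reciprocals have an infinite sum. Tsirivas proved that there is an entire function $f$ whose translates $f(z+\la_na)$, $n\ge1$, are dense in $H(\C)$ for every $a\ne0$. We show that $f$ can be chosen with
\[
\log M_f(r)=o\big(r\log r\,(\log\log r)^N\big),
\]
where $N$ is an absolute constant, and that a generic function of this growth has the property. The bound is optimal apart from the value of $N$: for some of these sequences $O(r\log r\log\log r)$ is impossible. For smooth positive sequences, such as $n$ and $n\log(n+1)$, we obtain an exact test for the possible growth.
\end{abstract}

\maketitle

\section{Introduction}

We first set the notation. The space $H(\C)$ of entire functions carries the topology of uniform convergence on compact sets, and $M_f(r):=\max_{|z|=r}|f(z)|$. Open and closed disks are written $D(z,r)$ and $\oD(z,r)$. The letters $c,C$ denote positive constants which may change from line to line.

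For $a\in\C$ put $T_af(z):=f(z+a)$. Throughout, $\La=(\la_n)$ is a sequence of non-zero complex numbers tending to $\infty$. We write $HC(\{T_{\la_na}\})$ for the set of $f\in H(\C)$ such that $\{T_{\la_na}f:n\in\N\}$ is dense in $H(\C)$. The members of
\[
CH(\La):=\bigcap_{a\in\C\setminus\{0\}}HC(\{T_{\la_na}\})
\]
are the \emph{common hypercyclic functions} for $\La$.

Birkhoff \cite{Bi} found an entire function with dense integer translates, and Costakis and Sambarino \cite{CS} proved that $CH(\La)$ is residual for $\la_n=n$. Costakis \cite{Co} then introduced \emph{condition $(\Si)$}. It asks that to each $M>0$ there correspond a subsequence $(\mu_n)$ of $\La$ with
\smallskip

(i) $|\mu_{n+1}|-|\mu_n|>M$ for all $n$,\smallskip

(ii) $\sum_n1/|\mu_n|=+\infty$.\smallskip

\noindent He treated the parameters $|a|=1$. The main theorem of Tsirivas \cite{T1} covers all parameters: under $(\Si)$, the set $CH(\La)$ is a dense $G_\delta$ in $H(\C)$. Other sufficient conditions, which include $\la_{n+1}/\la_n\to1$ for increasing positive sequences, are due to Tsirivas \cite{T2} and Bayart \cite{Ba}. Lacunary positive sequences have no common hypercyclic function \cite{CTV}, \cite{Ba}.

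These existence theorems give no bound for $M_f$. A single translation has hypercyclic functions of arbitrarily slow transcendental growth \cite{DR}, \cite{ChS}; see \cite{CHX} for entire curves and countably many directions. The following problem, due to the referee of \cite{T1}, is recorded at the end of that paper.

\begin{que}\label{Q}
How slowly can a member of $CH(\La)$ grow?
\end{que}

We answer it, up to a power of $\log\log r$, for the class of all sequences satisfying $(\Si)$. By a \emph{weight} we mean a continuous non-decreasing function $\vp:[0,\infty)\to(0,\infty)$ such that, for large $r$, $\vp(r)/r^{3/4}$ is non-decreasing and $\vp(r)/r^2$ is non-increasing. Let $H_\vp$ be the space of entire functions with $\log^+M_f(r)=o(\vp(r))$. It is a Fr\'echet space for the norms
\[
\|f\|_\e:=\sup_{z\in\C}|f(z)|e^{-\e\vp(|z|)},\qquad \e>0.
\]

\begin{thm}\label{main}
There is an absolute constant $N$ with the following property. Let $\vp_0$ be a weight equal to $r\log r\,(\log\log r)^N$ for large $r$. If $\La$ satisfies $(\Si)$, then $CH(\La)\cap H_{\vp_0}$ is a dense $G_\delta$ subset of $H_{\vp_0}$.
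\end{thm}

No regularity is assumed of the moduli or of the arguments of the $\la_n$. Since $H_{\vp_0}$ is continuously and densely embedded in $H(\C)$, Theorem \ref{main} contains the main theorem of \cite{T1}. In view of (ii) one might expect functions of exponential type. However, the factor $\log r$ is needed, and so is some power of $\log\log r$.

\begin{thm}\label{sharp}
Let $\vp>0$ be such that $\vp(r)/r$ is non-decreasing for large $r$ and $\int^\infty dr/\vp(r)=+\infty$; for instance, $\vp(r)=r\log r\log\log r$. Then there is a sequence $\La$ satisfying $(\Si)$ for which no $f\in CH(\La)$ has $\log M_f(r)=O(\vp(r))$.
\end{thm}

\begin{cor}
Let $\kappa$ be real. Every sequence satisfying $(\Si)$ has a common hypercyclic function with $\log M_f(r)=O(r(\log r)^\kappa)$ if and only if $\kappa>1$.
\end{cor}

For smooth sequences the logarithm disappears, and we can give an exact answer. Call an increasing positive sequence \emph{smooth} if its gaps $g_n:=\la_{n+1}-\la_n$ are non-decreasing, $g_{n+1}-g_n\to0$ and $g_{2n}/g_n\to1$.

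\begin{thm}\label{smooth}
Let $\La$ be smooth and let $\vp$ be a weight with $\vp(r)=O(r)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_n\vp(\la_n)/\la_n^2=+\infty$.
\item[(b)] $CH(\La)\cap H_\vp$ is a dense $G_\delta$ subset of $H_\vp$.
\item[(c)] Some $f$ with $\log M_f(r)=O(\vp(r))$ belongs to $HC(\{T_{\la_na}\})$ for all $a$ in a set of positive area.
\end{enumerate}
\end{thm}

Thus a smooth sequence has a common hypercyclic function of exponential type exactly when it satisfies $(\Si)$. For $\la_n=n$ the test (a) reads $\int^\infty\vp(r)r^{-2}\,dr=+\infty$. For $\la_n=n\log(n+1)$, one of the cases named in \cite{T1}, it reads $\int^\infty\vp(r)(r^2\log r)^{-1}\,dr=+\infty$.

Here is an informal account of the proof of Theorem \ref{main}. As in \cite{CS}, \cite{T1} and \cite{Ba}, we need disjoint disks such that each set $a\La$ passes close to one of their centers. For an irregular sequence this may take $L\log L$ disks at distance about $L$ from the origin. The growth of a function with prescribed behavior on the disks is governed by the least harmonic measure of a disk. Hence harmonic measure must be shared almost equally among many more disks than a smooth curve of length $L$ can hold. We achieve this by placing them along rough curves given by lacunary series, of the kind used by Makarov \cite{Mak}. Their positions are chosen at random, one generation at a time. This part is in the spirit of Shmerkin and Suomala \cite{SS}, with a second moment estimate of the type found in the intersection theorems of Kahane and Mattila \cite[Chapter 13]{Mat}. Finally, Runge's theorem is replaced by H\"ormander's, with a subharmonic weight that vanishes on the disks, as in the work of Buhovsky, Gl\"ucksam, Logunov and Sodin \cite{BGLS}.

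Section 2 reduces Theorem \ref{main} to two lemmas, which are proved in Sections 3--5. Theorems \ref{sharp} and \ref{smooth} are proved in Section 6.

\section{A reduction of Theorem \ref{main}}

A \emph{configuration of radius $r$} is a non-empty finite set $Z$ such that the disks $\oD(z,2r)$, $z\in Z$, are pairwise disjoint and lie in $\oD(0,1)$. Let $v_Z$ be the continuous function on $\oD(0,2)$ which is $1$ on $|w|=2$, is $0$ on the disks $\oD(z,r)$, and is harmonic elsewhere. The \emph{access} of $Z$ is
\[
q(Z):=\min\{v_Z(w):|w-z|=2r,\ z\in Z\}.
\]
Given $\omega\ne0$ and $R>1$, we write
\[
w_k:=2^k\omega,\qquad r_k:=R/|w_k|,\qquad \chi_k(\zeta):=w_ke^{\zeta/10}.
\]

We say that $\La$ has \emph{property $(P_\vp)$} if, for all $a_0\ne0$, $R>1$ and $\theta\in(0,1/16]$, there are $\omega\ne0$ and a compact neighborhood $U$ of $a_0$ for which the following holds. For every $\tau>0$ there are a finite set $\K$ of integers larger than $1/\tau$ and configurations $Z_k$ of radius $r_k$, $k\in\K$, such that
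\begin{enumerate}
\item[(P1)] $1/q(Z_k)\le\tau\vp(|w_k|)$ for $k\in\K$;
\item[(P2)] for each $a\in U$ there are $n\in\N$, $k\in\K$ and $z\in Z_k$ with $\la_na\in\chi_k(D(z,\theta r_k))$.
\end{enumerate}

For a compact set $U\subset\C\setminus\{0\}$, a polynomial $p$ and $\rho\in\N$, let $E(U,p,\rho)$ be the set of $f\in H(\C)$ such that for each $a\in U$ there is $n$ with
\[
\sup_{|z|\le\rho}|f(z+\la_na)-p(z)|<1/\rho.
\]

\begin{lem}\label{cover}
There is an absolute constant $N$ such that $(\Si)$ implies $(P_{\vp_0})$.
\end{lem}

\begin{lem}\label{dense}
Let $\vp$ be a weight and let $\La$ have property $(P_\vp)$. Given $p$ and $\rho$, every $a_0\ne0$ has a compact neighborhood $U$ such that $E(U,p,\rho)\cap H_\vp$ is dense in $H_\vp$.
\end{lem}

Theorem \ref{main} follows from Lemma \ref{cover} and the next consequence of Lemma \ref{dense}.

\begin{prop}\label{baire}
If $\La$ has property $(P_\vp)$, then $CH(\La)\cap H_\vp$ is a dense $G_\delta$ subset of $H_\vp$.
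\end{prop}

\begin{proof}
If $f\in E(U,p,\rho)$, then $U$ is a finite union of compact sets, on each of which a single $n$ works. Hence $E(U,p,\rho)$ is open in $H(\C)$, and its trace on $H_\vp$ is open there. By Lemma \ref{dense} and the compactness of $U$, this trace contains a finite intersection of dense open sets, so it is dense. Now $CH(\La)$ is the intersection of the sets $E(U,p,\rho)$ over the annuli $U=\{1/l\le|a|\le l\}$, $l\in\N$, the polynomials $p$ with coefficients in $\mathbb Q+i\mathbb Q$, and $\rho\in\N$. Baire's theorem applies.
\end{proof}

\section{Construction of the basic configurations}

All constants in this section are absolute unless a dependence is shown.

\subsection{Properties of the access}

\begin{lem}\label{access}
Let $Z$ be a configuration of radius $r$.
\begin{enumerate}
\item[(a)] Let $u\le1$ be continuous on $\oD(0,2)$ and subharmonic inside, with $u\le0$ on the disks $\oD(z,r)$. Suppose that for each $z\in Z$ there is $w$ with $|w|\le1$, $|w-z|\le Kr$ and $u(w)\ge h>0$. Then $q(Z)\ge c(K)h$.
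\item[(b)] If $Z$ lies on a line, then $q(Z)\ge cr$.
\item[(c)] Regarded as a configuration of radius $r'\in[r/2,r]$, the set $Z$ has access at least $c\,q(Z)$.
\item[(d)] If $Y_z$, $z\in Z$, are configurations of radius $s$, then $Z':=\bigcup_z(z+rY_z)$ is a configuration of radius $rs$, and $q(Z')\ge q(Z)\min_zq(Y_z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The maximum principle gives $u\le v_Z$, so $v_Z(w)\ge h$. If $w$ lies in some $D(z',2r)$, $z'\in Z$, move it to a boundary point of that disk where $v_Z\ge h$. Join $w$ to any point of $\partial D(z,2r)$ by a segment, and replace each chord of a disk $D(z',2r)$ by the shorter arc. The resulting path has length at most $C(K)r$, and $v_Z$ is positive and harmonic in its $r$-neighborhood. Apply Harnack's inequality along the path.

For (b), use (a) with $u(w)=(\dist(w,\text{the line})-r)/3$. For (c), use (a) for the radius $r'$, with $u=v_Z$.

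(d) The disks $\oD(z',2rs)$, $z'\in z+rY_z$, are disjoint and lie in $\oD(z,r)$. Thus $v_{Z'}\ge v_Z\ge q(Z)$ on $\partial D(z,2r)$. The maximum principle then gives $v_{Z'}(z+rw)\ge q(Z)v_{Y_z}(w)$ for $|w|\le2$.
\end{proof}

Let $Y$ be a configuration of radius $s$. Its \emph{random copy} is
\[
Y^*:=\xi+\eta Y,
\]
where $\xi$ and $\eta$ are independent and uniformly distributed in $D(0,1/4)$ and in $\{1/16\le|\eta|\le1/8\}$. We regard $Y^*$ as a configuration of radius $s/16$. Apply (b) and (d) to the configuration $\{\xi\}$ of radius $|\eta|$, and then (c). This gives $c_0>0$ such that, for every outcome,
\begin{equation}\label{copy}
q(Y^*)\ge c_0\,q(Y).
\end{equation}
We shall also use the energies
\[
I_\alpha(Y):=\frac1{(\#Y)^2}\sum_{y,y'\in Y}\max(s,|y-y'|)^{-\alpha}.
\]

\subsection{Cantor configurations}

\begin{lem}\label{cantor}
There are $s_0\in(0,1)$ and $A>1$ such that for every $s=s_0^n$, $n\in\N$, some configuration $Y$ of radius $s$ satisfies
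\[
\#Y\ge s^{-7/4},\qquad I_{3/2}(Y)\le C,\qquad c_0\,q(Y)\ge(s/16)^A.
\]
\end{lem}

\begin{proof}
For small $s_0$, a square grid gives a configuration $Y_0$ of radius $s_0$ with $b\ge s_0^{-7/4}$ points. Insert $Y_0$ into itself repeatedly, as in Lemma \ref{access}(d). The $n$-th generation $Y$ has radius $s_0^n$, has $b^n$ points, and satisfies $q(Y)\ge q(Y_0)^n$. This gives the last inequality for large $A$. The pairs of points whose ancestors first differ in generation $l$ form a proportion at most $b^{1-l}$ of all pairs, and are at distance at least $s_0^l$. Hence
\[
I_{3/2}(Y)\le b^{-n}s_0^{-3n/2}+\sum_{l\ge1}b^{1-l}s_0^{-3l/2}\le C.\qedhere
\]
\end{proof}

\subsection{Configurations on a rough curve}

A segment holds about $1/s$ disks of radius $s$, with access about $s$. The next lemma multiplies their number by almost $G$ and divides the access only by $G$.

\begin{lem}\label{rough}
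For every $G\ge2$ there is a configuration $Y$, of some radius $s$, with
\[
\#Y\ge\frac{cG}{s(\log G)^6},\quad q(Y)\ge\frac{cs}G,\quad I_1(Y)\le C(\log G)^8,\quad \log\frac1s\le C(\log G)^2.
\]
\end{lem}

\begin{proof}
Fix $\kappa\in(0,1)$ so that $\kappa\sum_{j\ge0}2\pi3^jy\,e^{-2\pi3^jy}\le1/4$ for all $y>0$. Put $T:=\lceil\kappa^{-1}\log G\rceil$ and $J:=4T^2$.

\emph{A lacunary sum.} Let $S_n(x):=\sum_{0\le j<n}\cos(2\pi3^jx)$ and
\[
V_n:=\{x\in[0,1):S_1(x),\dots,S_n(x)\ge0,\ T\le S_n(x)<T+1\}.
\]
We have $\int_0^1S_J^2=2T^2$, $|S_J|\le J$ and $S_J(x+1/2)=-S_J(x)$. So $S_J\ge T$ on a subset of $[0,1)$ of measure at least $1/(8J)$. For $x$ in this subset, let $l\in[0,J)$ minimize $S_l(x)$. The numbers $S_j(3^lx)=S_{l+j}(x)-S_l(x)$ are non-negative for $j\le J-l$, and the last one is at least $T$. Hence $3^lx$ belongs, modulo $1$, to $\bigcup_{n\le J}V_n$. Multiplication by $3$ modulo $1$ preserves measure, so $1/(8J)\le J\sum_{n\le J}|V_n|$. Fix $n\le J$ with $|V_n|\ge1/(8J^3)$. Put $h:=3^{-n}$, and let $X$ be a maximal subset of $V_n$ with mutual distances at least $h$. Then
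\begin{equation}\label{X}
\#X\ge cT^{-6}/h.
\end{equation}

\emph{A conformal map.} For $\im z\ge0$ define $\psi$ by
\[
\psi(0)=0,\qquad\psi'(z)=\exp\Big(\kappa\sum_{0\le j<n}e^{2\pi i3^jz}\Big).
\]
Then $\psi(z+1)=\psi(z)+1$ and $(\im z)|\psi''/\psi'|\le1/4$. Splitting the sum at the index $j$ shows that
\begin{equation}\label{deriv}
\log|\psi'(x+i3^{-j})|=\kappa S_j(x)+O(1),\qquad0\le j\le n.
\end{equation}
For $\im z<0$ use the classical Ahlfors--Becker extension
\[
\psi(z):=\psi(\bar z)+(z-\bar z)\psi'(\bar z).
\]
There $\partial\psi=\psi'(\bar z)$ and $\bar\partial\psi=(z-\bar z)\psi''(\bar z)$. So $\psi$ is a $C^1$ local diffeomorphism of $\C$ with $|\bar\partial\psi|\le\frac12|\partial\psi|$. It is proper, because $\psi(z)-z$ is bounded. It is therefore a $3$-quasiconformal homeomorphism. Such maps are uniformly quasisymmetric \cite[Theorem 3.5.3]{AIM}:
\begin{equation}\label{qs}
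|z_1-z|\le K|z_2-z|\ \Longrightarrow\ |\psi(z_1)-\psi(z)|\le C(K)|\psi(z_2)-\psi(z)|.
\end{equation}
The same holds for $\psi^{-1}$. Both maps fix $0$ and $1$, so they are bounded on bounded sets, uniformly in $G$. Fix $C'$ with $|\psi|<C'$ on $\oD(0,4)$.

\emph{The configuration.} Let $y_x:=\psi(x+ih)/C'$ and $Y:=\{y_x:x\in X\}$. By \eqref{deriv}, $|\psi'(x+ih)|$ is comparable to $G$ for $x\in X$. The disks $D(x+ih,h/2)$ are disjoint. By Koebe's quarter theorem their images under $\psi/C'$ contain the disks $\oD(y_x,2s)$, where $s:=cGh$. So $Y$ is a configuration of radius $s$. The bounds on $\#Y$ and $\log(1/s)$ follow from \eqref{X} and $n\le4T^2$.

The function $u(w):=(\im\psi^{-1}(C'w)-2h)^+$ is continuous, and harmonic where it is positive, hence subharmonic. It vanishes on the disks $\oD(y_x,s)$ and is at most $C$ on $\oD(0,2)$. It equals $h$ at $\psi(x+3ih)/C'$, which is within $Cs$ of $y_x$. Lemma \ref{access}(a) gives $q(Y)\ge ch\ge cs/G$.

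Let $x\ne x'$ belong to $X$, and choose $j\le n$ with $3^{-j}\le|x-x'|<3^{1-j}$. The disk $D(x+i3^{-j},3^{-j})$ lies within $2|x-x'|$ of $x+ih$. Since $S_j(x)\ge0$, its image has diameter at least $c3^{-j}$, by \eqref{deriv} and Koebe's theorem. Now \eqref{qs} gives $|y_x-y_{x'}|\ge c|x-x'|$. Consequently
\[
I_1(Y)\le\frac1{\#Y}\Big(\frac1s+\sum_{1\le l\le1/h}\frac C{lh}\Big)\le\frac{Cn}{h\,\#Y}\le CT^8.\qedhere
\]
\end{proof}

\section{Construction and properties of the disks}

In this section we prove Lemma \ref{cover}, with $N:=30A+1$. Fix $a_0$, $R$ and $\theta$. Constants may now depend on $R$ and $\theta$, but not on $\tau$. Since $a_0\La$ also satisfies $(\Si)$, we may take $a_0=1$.

Choose $(\mu_n)$ as in $(\Si)$ with $M=1$. Finitely many sets $\omega\exp(D(0,\theta/4)/10)$, $1\le|\omega|\le2$, cover the annulus $1\le|w|\le2$. Hence, for one of these $\omega$, the sets
\[
A_k:=\{\zeta\in D(0,\theta/4):\chi_k(\zeta)\text{ is a term of }(\mu_n)\},\qquad k\ge2,
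\]
satisfy $\sum_k2^{-k}\#A_k=+\infty$. Let $\sigma_k$ be the measure giving mass $2^{-k}$ to each point of $A_k$, and let $\|\sigma_k\|$ be its total mass. By (i), the real parts of distinct points of $A_k$ differ by at least $2^{-k}$. Thus
\begin{equation}\label{frost}
\|\sigma_k\|\le1,\qquad\sum_k\|\sigma_k\|=+\infty,\qquad\sigma_k(\oD(x,h))\le3h\quad(h\ge2^{-k}).
\end{equation}
Put $\Delta:=\oD(0,\theta/4)$ and $U:=\{e^{t/10}:t\in\Delta\}$. Since $e^{t/10}\chi_k(\zeta)=\chi_k(\zeta+t)$, condition (P2) will hold if
\begin{equation}\label{goal}
\text{for each $t\in\Delta$ there is $k\in\K$ with }\dist(A_k+t,Z_k)<\theta r_k.
\end{equation}

\subsection{Refining a family of configurations}

If $X_l$ are finitely many independent, bounded, non-negative random variables, then
\begin{equation}\label{tail}
\mathbb P\Big(\sum X_l<\frac12\sum\E X_l\Big)\le\exp\Big(-\frac{(\sum\E X_l)^2}{8\sum\E X_l^2}\Big).
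\end{equation}
This known inequality follows from $\E e^{-xX_l}\le\exp(-x\E X_l+x^2\E X_l^2/2)$, $x>0$, and Markov's inequality.

\begin{lem}\label{moments}
Let $Y$ be a configuration of radius $s$ and put $\beta:=\theta^2s^2\#Y/64$. Let $\sigma$ be a finite measure on $D(0,\theta)$ with $\sigma(\oD(x,h))\le Bh^\gamma$ for all $x$ and all $h\ge s$. Then $X:=\sigma\{x:\dist(x,Y^*)<\theta s/32\}$ satisfies
\[
\E X=\beta\|\sigma\|,\qquad\E X^2\le CB\beta^2\|\sigma\|\,I_{2-\gamma}(Y).
\]
\end{lem}

\begin{proof}
Put $\e:=\theta s/32$. Given $\eta$, the point $\xi+\eta y$ is uniformly distributed in a disk of radius $1/4$ containing $D(0,1/8)$. So for $|x|<\theta$ the event $|\xi+\eta y-x|<\e$ has conditional probability $16\e^2$. These events are disjoint for distinct $y\in Y$, and the first formula follows.

Let $d:=\max(s,|y-y'|)$. If the events for $(x,y)$ and $(x',y')$ both occur, then $|\eta(y-y')-(x-x')|<2\e$. This forces $|x-x'|\le d$, and it confines $\eta$ to a set of probability at most $Cs^2/d^2$. After integration in $x$ and $x'$, the pair $(y,y')$ therefore contributes at most $Cs^4d^{-2}\cdot Bd^\gamma\|\sigma\|$ to $\E X^2$. Sum over the pairs.
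\end{proof}

For a finite family $(Z_k)$ of configurations with a common radius $r$, define its \emph{level} at $t$ by
\[
\ell(t):=\frac1r\sum_k\sigma_k\{\zeta:\dist(\zeta+t,Z_k)<\theta r\}.
\]
Put $c_1:=\theta^2/8$.

\begin{lem}\label{refine}
There is $C_1$ with the following property. Let $(Z_k)$ have radius $r$ and level at least $\ell$ on a set $S\subset\Delta$. Let $Y$ be a configuration of radius $s$, with $rs\ge2^{-k}$ for all the indices $k$, and suppose that
\[
\ell\ge C_1I_1(Y)\log\frac1{rs}.
\]
Then there are configurations $Z_k'$ of radius $r':=rs/16$ with $q(Z_k')\ge c_0q(Y)q(Z_k)$, whose level on $S$ is at least $c_1\ell s\,\#Y$.
\end{lem}

\begin{proof}
Take independent random copies $Y^*_{k,z}$ and put $Z_k':=\bigcup_{z\in Z_k}(z+rY^*_{k,z})$. The bound on the access follows from \eqref{copy} and Lemma \ref{access}(d).

Fix $t\in S$. Let $X_{k,z}$ be the $\sigma_k$-measure of the set of $\zeta$ with
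\[
|\zeta+t-z|<\theta r,\qquad\dist(\zeta+t,z+rY^*_{k,z})<\theta r'/2.
\]
After the change of variable $x=(\zeta+t-z)/r$, Lemma \ref{moments} applies with $\gamma=1$ and $B=3r$. Hence
\[
\sum\E X_{k,z}=\beta r\ell(t),\qquad\sum\E X_{k,z}^2\le C\beta^2r^2\ell(t)I_1(Y).
\]
By \eqref{tail}, $\sum X_{k,z}\ge\beta r\ell/2$ outside an event of probability at most $\exp(-c\ell/I_1(Y))$. The set $S$ contains a $\theta r'/2$-net with at most $C(rs)^{-2}$ points. If $C_1$ is large, some outcome is good for every point of the net. For that outcome the new level at each point of $S$ is at least $\beta r\ell/(2r')=c_1\ell s\,\#Y$.
\end{proof}

Fix a configuration $Y_1$ from Lemma \ref{cantor} whose radius $s_1$ satisfies $c_1s_1^{-1/4}\ge4$. Then fix $\delta\in(0,c_1/4]$ so small that $\delta^4\le s_0$ and
\begin{equation}\label{delta}
r^{-1/2}\ge C_1I_1(Y_1)\log\frac1{rs_1}\qquad(0<r\le\delta^4).
\end{equation}

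\subsection{Step 1. Choice of the scales}

Let $\Gamma$ be a constant, to be fixed in Step 2, and let $m_0>1/\tau$ be a large integer. For $m,j\in\N$ put
\[
\K_{m,j}:=\{k:2^m\le k<2^{m+1},\ 2^{-j}<\|\sigma_k\|\le2^{1-j}\},\qquad M_{m,j}:=\sum_{k\in\K_{m,j}}\|\sigma_k\|.
\]
Call $(m,j)$ \emph{heavy} if $m\ge m_0$ and $M_{m,j}\ge(mj)^{-2}$. By \eqref{frost}, the sum of $M_{m,j}$ over the heavy pairs is infinite. On the other hand $\sum_jj2^{-j/2}$ converges. So there are $j$ and a finite set $\mathcal M$, with $(m,j)$ heavy for all $m\in\mathcal M$, such that
\begin{equation}\label{mass}
\sum_{m\in\mathcal M}M_{m,j}\ge\Gamma j2^{-j/2}.
\end{equation}
We fix this $j$, drop it from the notation, and put $\K:=\bigcup_{m\in\mathcal M}\K_m$. The inequalities $(mj)^{-2}\le M_m\le2^{m+1-j}$ force $j\le2m$ when $m_0$ is large. Therefore
\begin{equation}\label{heavy}
M_m\ge\max(2^{-j},m^{-5}),\qquad m\in\mathcal M.
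\end{equation}

\subsection{Step 2. Sharing the parameters among the scales}

For $m\in\mathcal M$ take the configuration $Y$ of Lemma \ref{cantor} with the largest radius $s\le\delta^4\min(1,M_m)^4$. By \eqref{heavy},
\begin{equation}\label{rad}
s\ge c\max(2^{-4j},m^{-20}).
\end{equation}
For $k\in\K_m$ let $Z_k$ be a random copy of $Y$, of radius $r=s/16$. All the copies, $k\in\K$, are taken independent.

Fix $t\in\Delta$ and let $X_k:=\sigma_k\{\zeta:\dist(\zeta+t,Z_k)<\theta r/2\}$. For $h\ge s\ge2^{-k}$ we have
\[
\sigma_k(\oD(x,h))\le\min(3h,2^{1-j})\le3\cdot2^{-j/2}h^{1/2}.
\]
Lemma \ref{moments} with $\gamma=1/2$, together with \eqref{tail}, gives
\[
\mathbb P\Big(\sum_{k\in\K_m}X_k<\beta M_m/2\Big)\le\exp(-c2^{j/2}M_m).
\]
By independence and \eqref{mass}, the probability that this happens for every $m\in\mathcal M$ is at most $e^{-c\Gamma j}$. By \eqref{rad}, $\Delta$ has a net with at most $C2^{8j}$ points whose mesh is smaller than each of the numbers $\theta r/2$. Fix $\Gamma$ so that $C2^{8j}e^{-c\Gamma j}<1$ for all $j\ge1$.

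It follows that, for some outcome, each $t\in\Delta$ admits an $m$ for which the family $(Z_k)_{k\in\K_m}$ has
\[
\ell(t)\ge\frac{\beta M_m}{2r}=c_1M_ms\,\#Y\ge c_1M_ms^{-3/4}\ge4s^{-1/2}=r^{-1/2}.
\]
Thus $\Delta=\bigcup_{m\in\mathcal M}S_m$, where the $m$-th family satisfies
\begin{equation}\label{inv}
r\le\delta^4,\qquad q(Z_k)\ge r^A,\qquad\ell(t)\ge r^{-1/2}\quad(t\in S_m).
\end{equation}
From now on each $m$ is treated separately. We keep the letters $Z_k$ and $r$ for the current configurations and their radius.

\subsection{Step 3. Raising the level}

Suppose that \eqref{inv} holds and $r>m^{-30}$. By \eqref{rad} this is the case after Step 2, for large $m_0$. In view of \eqref{delta}, Lemma \ref{refine} applies with $Y=Y_1$. It multiplies the radius by $s_1/16$, the lower bound for the access by at least $(s_1/16)^A$, and that for the level by at least $c_1s_1^{-3/4}\ge(s_1/16)^{-1/2}$. So \eqref{inv} is preserved. Repeat until $r\le m^{-30}$. At that point
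\[
r\ge cm^{-30},\qquad q(Z_k)\ge cm^{-30A},\qquad\ell(t)\ge m^{15}\quad(t\in S_m).
\]

Now take $Y$ from Lemma \ref{rough} with $G=2^m$. We have $I_1(Y)\le Cm^8$ and $\log(1/(rs))\le Cm^2$, while $k\ge2^m$. So Lemma \ref{refine} applies once more when $m_0$ is large. The new radius is smaller than $s$, and the new configurations satisfy
\begin{equation}\label{after}
r\ge e^{-Cm^2},\qquad q(Z_k)\ge cm^{-30A}2^{-m}r,\qquad\ell(t)\ge cm^92^m\quad(t\in S_m).
\end{equation}

\subsection{Step 4. The final disks}

For $k\in\K_m$ put $s:=r_k/r$, which is small by \eqref{after}. For each $z\in Z_k$ consider the vertical column
\[
Y_{k,z}:=\xi_{k,z}+\{5isl:l\in\Z,\ |5sl|\le1/8\},
\]
where the $\xi_{k,z}$ are independent and uniformly distributed in $D(0,1/4)$. This is a configuration of radius $s$ with at least $c/s$ points. Let $Z_k':=\bigcup_{z\in Z_k}(z+rY_{k,z})$, of radius $r_k$. By Lemma \ref{access}(b), (d) and \eqref{after},
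\[
1/q(Z_k')\le Cm^{30A}2^m/r_k\le C2^kk(\log k)^{30A}\le\tau\vp_0(|w_k|)
\]
when $m_0$ is large. This is (P1).

Fix $t\in S_m$, and let $b_{k,z}:=\sigma_k(D(z-t,\theta r))$. Count the points of $(A_k+t)\cap D(z,\theta r)$ at distance less than $\theta r_k/2$ from $z+rY_{k,z}$. As in Lemma \ref{moments}, each point is counted with probability $16(\theta s/2)^2\#Y_{k,z}\ge cs$. So the expected count is at least $cs2^kb_{k,z}\ge cb_{k,z}/r$.

The counted points lie in a vertical strip of width at most $R2^{-k}$. Their real parts are $2^{-k}$-separated, so the count never exceeds $R+1$. It is therefore non-zero with probability at least $cb_{k,z}/r$. By independence and \eqref{after}, all the counts vanish with probability at most
\[
\exp(-c\ell(t))\le\exp(-cm^92^m).
\]
The set $S_m$ contains a net of mesh $\frac\theta2\min_{k\in\K_m}r_k$ with at most $C4^{2^{m+1}}$ points. For large $m_0$, some outcome gives a non-zero count at every point of the net. For that outcome, each $t\in S_m$ satisfies $\dist(A_k+t,Z_k')<\theta r_k$ for some $k\in\K_m$. Since the sets $S_m$ cover $\Delta$, the configurations $Z_k'$ satisfy \eqref{goal}. Lemma \ref{cover} is proved. \qed

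\section{Proof of Lemma \ref{dense}}

Put $R':=\rho+3$ and $R:=20R'$. Choose $\theta\le1/R$ so that
\begin{equation}\label{cont}
|p(z+z')-p(z)|<\frac1{2\rho}\qquad(|z|\le\rho,\ |z'|\le\theta R).
\end{equation}
Let $\omega$ and $U$ be given by $(P_\vp)$. The constants below do not depend on $\tau$.

\subsection{A dense set of functions}

The Taylor polynomial of degree $n$ of $f$ differs from $f(z)$ by at most $2^{-n}M_f(2|z|)$. Since $\vp(2r)\le C\vp(r)$, polynomials are dense in $H_\vp$.

The Mittag-Leffler function $\mathcal E(w):=\sum_{l\ge0}(-w)^l/\Gamma(1+3l/2)$ has the following classical properties: $\mathcal E(0)=1$, $|\mathcal E(w)|\le C\exp(|w|^{2/3})$, and $\mathcal E(w)=O(1/|w|)$ as $w\to\infty$ in $|\arg w|\le1/2$. For a polynomial $P\ne0$, the functions $P(w)\mathcal E(\e w/\omega)^{1+\deg P}$ tend to $P$ in $H_\vp$ as $\e\to0^+$, because $\vp(r)\ge cr^{3/4}$. So the functions $g\in H_\vp$ which tend to $0$ at infinity in the sector $|\arg(w/\omega)|\le1/2$ are dense. Fix such a $g$. It suffices to approximate it by members of $E(U,p,\rho)\cap H_\vp$.

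\subsection{A subharmonic weight}

For small $\tau$ take $\K$ and $Z_k$ from $(P_\vp)$. Put $B_k:=\chi_k(Z_k)$ and $B:=\bigcup_{k\in\K}B_k$. The map $\chi_k$ is injective on $\oD(0,2)$, and $0.09\le|\chi_k'/w_k|\le0.12$ on $\oD(0,1)$. Hence, for $z\in Z_k$ and $b=\chi_k(z)$,
\begin{equation}\label{incl}
\oD(b,R')\subset\chi_k(D(z,r_k)),\qquad\oD(b,3R')\subset\chi_k(D(z,2r_k))\subset D(b,5R').
\end{equation}
In particular the disks $\oD(b,3R')$, $b\in B$, are disjoint. Let
\[
Q:=\{|w|\le2/3\}\cup\{|w|\ge3/2,\ |\arg w|\le\pi/4\},\qquad F_0:=\exp(\oD(0,1)/10).
\]
Define $u_0(w):=(\re(-w)^{2/3}-1)^+$ for $|\arg(-w)|<3\pi/4$, and $u_0:=0$ elsewhere. This function is subharmonic and vanishes on $Q\cup F_0$.

Let $F$ be $F_0$ or a finite union of disjoint closed disks in $F_0$. In the domain $D(0,4)\setminus(Q\cup F)$ replace $u_0$ by the harmonic function with the same boundary values. The resulting function $u_F$ is continuous and subharmonic on $\C$, vanishes on $Q\cup F$, and satisfies $0\le u_F(w)\le C|w|^{2/3}$. By the maximum principle, $u_F\ge u_{F_0}\ge c$ on the curve $\exp(\partial D(0,2)/10)$.

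Take $F=w_k^{-1}\bigcup_{b\in B_k}\oD(b,R')$ and put $u_k(w):=u_F(w/w_k)$. The disks $\oD(b,R')$ with $b\in B\setminus B_k$ lie in $w_kQ$. So $u_k$ vanishes on $\oD(b,R')$ for every $b\in B$. The maximum principle gives $u_k\circ\chi_k\ge c\,v_{Z_k}$ on $D(0,2)$. A second application, using \eqref{incl}, gives
\[
u_k(w)\ge c\,q(Z_k)\log^+\frac{|w-b|}{R'}\qquad(b\in B_k,\ |w-b|\le3R').
\]
Define $\Phi:=\sqrt\tau\sum_{k\in\K}\vp(|w_k|)u_k$. By (P1), for every $b\in B$,
\begin{equation}\label{low}
\Phi=0\ \text{ on }\oD(b,R'),\qquad\Phi(w)\ge\frac c{\sqrt\tau}\log^+\frac{|w-b|}{R'}\ \text{ on }\oD(b,3R').
\end{equation}
Only indices with $|w_k|\le2|w|$ contribute to $\Phi(w)$. For these, and small $\tau$,
\[
\vp(|w_k|)u_k(w)\le C\vp(2|w|)\,|w_k/w|^{3/4-2/3}.
\]
Summing a geometric series, we obtain
\begin{equation}\label{up}
\Phi^*(w):=\max_{\oD(w,1)}\Phi\le C\sqrt\tau\,\vp(|w|),\qquad w\in\C.
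\end{equation}

\subsection{The approximating function}

We use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} in the following form. If $\Psi$ is continuous and subharmonic on $\C$, $b\in\C$, and $v$ is smooth with compact support, then $\bar\partial h=v$ has a solution with
\[
\int_\C|h|^2e^{-2\Psi}(1+|w-b|^2)^{-2}\le\int_\C|v|^2e^{-2\Psi}.
\]
To avoid a loss depending on the number of disks, we solve one equation for each disk.

For $b\in B$ let $\Psi_b(w):=\Phi(w)-5\log^+(|w-b|/R')$. This function is subharmonic off the circle $|w-b|=R'$. For small $\tau$ it vanishes on that circle and is non-negative near it, by \eqref{low}. So it is subharmonic on $\C$.

Fix a smooth function $\eta$ which equals $1$ on $\oD(0,2R')$ and has support in $D(0,3R')$. Put $p_b(w):=(\eta p)(w-b)$. On the support of $\bar\partial p_b$ we have $\Psi_b\ge c/\sqrt\tau$. Hence there is $h_b$ such that $f_b:=p_b-h_b$ is entire and
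\[
\int_\C|h_b|^2e^{-2\Phi}(1+|w-b|)^6\le\e_\tau^2,\qquad\e_\tau:=Ce^{-c/\sqrt\tau}.
\]
By the Cauchy--Schwarz inequality, the mean of $|h_b|$ over $D(w,1)$ is at most
\[
C\e_\tau e^{\Phi^*(w)}(1+|w-b|)^{-3}.
\]
Since $B$ is separated, $\sum_{b\in B}(1+|w-b|)^{-3}\le C$. The mean value property of the entire function $f_\tau:=\sum_{b\in B}f_b$ now gives
\begin{align}
|f_\tau(w)|&\le C\,\mathbf 1_{\{\dist(w,B)\le4R'\}}+C\e_\tau e^{\Phi^*(w)}&&(w\in\C),\label{glob}\\
|f_\tau(w)-p(w-b)|&\le C\e_\tau&&(b\in B,\ |w-b|\le\rho+2).\label{loc}
\end{align}

By \eqref{glob}, $f_\tau$ has order at most $2/3$, so $f_\tau\in H_\vp$. As $\tau\to0$ we have $\min_{b\in B}|b|\to\infty$, and so \eqref{up} and \eqref{glob} show that $f_\tau\to0$ in $H_\vp$.

Let $a\in U$. By (P2) there are $n$ and $b\in B$ with $|\la_na-b|\le\theta R\le1$. By \eqref{cont} and \eqref{loc},
\[
\sup_{|z|\le\rho}|(g+f_\tau)(z+\la_na)-p(z)|\le\frac1{2\rho}+C\e_\tau+\max_{\oD(b,R')}|g|.
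\]
The disks $\oD(b,R')$ lie in the sector $|\arg(w/\omega)|\le1/10$, where $g$ tends to $0$. So for small $\tau$ the right side is less than $1/\rho$, uniformly in $a$. Thus $g+f_\tau\in E(U,p,\rho)$. This proves Lemma \ref{dense}, and with it Theorem \ref{main}. \qed

\section{Examples of sequences satisfying condition $(\Si)$}

Both lower bounds in this section rest on one remark. If $f\in HC(\{T_{\la_na}\})$, then a subsequence of $f(z+\la_na)$ tends to the function $z$. By Hurwitz's theorem,
\begin{equation}\label{zeros}
\dist(\la_na,f^{-1}(0))<1\quad\text{for infinitely many }n.
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}

We use the known fact that covering by translates of a set can cost a logarithmic factor; compare Newman \cite{Ne}.

\begin{lem}\label{bad}
For every large integer $M$ there is $F\subset\{0,\dots,M-1\}$ with $\#F\ge M/3$ and the following property. For every $V\subset\Z$ with $\#V\le\frac12\log_2M$, some $v\in\{0,\dots,M-1\}$ satisfies $(v+F)\cap V=\emptyset$.
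\end{lem}

\begin{proof}
Work modulo $M$, put $l:=\lfloor\frac12\log_2M\rfloor$, and include each residue in $F$ independently with probability $1/2$. For a set $V$ of $l$ residues, one can choose greedily at least $M/l^2$ pairwise disjoint translates $V-v$. They all meet $F$ with probability at most $(1-2^{-l})^{M/l^2}\le\exp(-\sqrt M/l^2)$. There are at most $M^l$ sets $V$, and $M^l\exp(-\sqrt M/l^2)\to0$. Also $\#F\ge M/3$ with probability tending to $1$.
\end{proof}

Let $L_m:=2^{10^m}$ and $t_m:=L_m\log L_m/\vp(20L_m)$. For large $m$, the integral of $1/\vp$ over $[20L_m,20L_{m+1}]$ is at most $180t_m$. So $\sum t_m=+\infty$. Choose $s_m\in(0,1]$ with $s_m=o(t_m)$ and $\sum s_m=+\infty$. We keep only large indices $m$ with $s_m\ge m^{-2}$. The sum over these still diverges.

For such an $m$ write $L:=L_m$, $M:=L^{1/5}$ and $P:=\lfloor s_mL/M\rfloor$, and take $F$ from Lemma \ref{bad}. Define
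\[
\La_m:=\Big\{L\exp\Big(\frac jP+\frac lL+\frac{2\pi ij}M\Big):0\le j<P,\ l\in F\Big\}.
\]
Let $\La$ list $\bigcup_m\La_m$ by increasing modulus. The numbers $j/P+l/L$ lie in $[0,1)$ and are $1/L$-separated. So the moduli in $\La$ are $1$-separated, and $\sum_{\la\in\La_m}1/|\la|\ge cs_m$. Taking every $d$-th term, for large $d$, shows that $\La$ satisfies $(\Si)$.

Let $f$ be a non-constant entire function with $\log M_f(r)=O(\vp(r))$. Write $a(x,y):=\exp(x+2\pi iy)$.
\smallskip

\noindent\textbf{Claim.} \emph{For large $m$, every closed square $Q\subset[0,1]^2$ of side at least $L^{-1/10}$ contains a closed square of side $1/L$ on which $\dist(a(x,y)\La_m,f^{-1}(0))\ge1$.}

\begin{proof}
By Jensen's formula, the number of zeros $z$ of $f$ with $0<|z|\le10L$ is
\[
O(\vp(20L))=o(L\log L/s_m).
\]
Write each of them as $z=L\,a(\mathbf x_z)$ with $\mathbf x_z\in\mathbb R^2$. The lattice $\mathcal L:=\Z(1/P,1/M)+\Z(0,1)$ has a fundamental rectangle $\Pi$ of width $M/P$ and height $1/M$. Place a corner of $\Pi$ at the center of $Q$. The numbers $M/P$, $1/M$ and $M/L$ are all $o(L^{-1/10})$.

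For $\mathbf x\in\Pi$, count the pairs $(z,\mathbf h)$ with $\mathbf h\in\mathcal L$ and
\begin{equation}\label{pair}
L(\mathbf x_z-\mathbf h-\mathbf x)\in[-3M,3M]\times[-3,3].
\end{equation}
On average over $\mathbf x\in\Pi$, each zero contributes $36MP/L^2\le36s_m/L$ pairs. So we can fix $\mathbf x$ for which there are $o(\log L)$ pairs. Let $V$ be the set of integers within distance $3$ of the first coordinate of one of the corresponding vectors \eqref{pair}. Then $\#V=o(\log M)$, and we take $v$ from Lemma \ref{bad}.

The square $Q':=\mathbf x+(v/L,0)+[0,1/L]^2$ lies in $Q$. Suppose that $|\la a(x,y)-z|<1$, where $(x,y)\in Q'$, $f(z)=0$, and $\la\in\La_m$ has indices $(j,l)$. Then $0<|z|\le10L$ and $|\log(z/(\la a(x,y)))|\le2/L$. Hence, for some $\mathbf h\in(j/P,j/M)+\Z(0,1)$, the vector $L(\mathbf x_z-\mathbf h-\mathbf x)$ differs from $(v+l,0)$ by at most $3$ in each coordinate. So \eqref{pair} holds and $v+l\in V$, contrary to the choice of $v$.
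\end{proof}

Since $1/L_m=L_{m+1}^{-1/10}$, the Claim yields a nested sequence of closed squares, one for each large retained index $m$. At their common point \eqref{zeros} fails. Hence $f\notin CH(\La)$. \qed

\subsection{Proof of Theorem \ref{smooth}}

Clearly (b) implies (c). Let $f$ be as in (c), and fix $K>0$. By Jensen's formula, the set of $a\in D(0,K)$ with $\dist(\la_na,f^{-1}(0))<1$ has area $O(\vp(\la_n)/\la_n^2)$. If the series in (a) converged, the Borel--Cantelli lemma would show that \eqref{zeros} fails for almost every $a$. So (c) implies (a).

Assume (a). By Proposition \ref{baire} it suffices to verify $(P_\vp)$. Take $\omega=a_0/|a_0|$. After rotating, and replacing $\La$ by $|a_0|\La$, we may assume $a_0=\omega=1$. Passing to every $d$-th term preserves smoothness. It also preserves (a), since the terms of that series are eventually non-increasing. So we may assume that all gaps are at least $R$.

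Let $\gamma_k:=g_n$, where $\la_n\le2^k<\la_{n+1}$. Smoothness implies that $\la_n$ is comparable to $ng_n$ and that $g_n=n^{o(1)}$. Hence $\gamma_k=2^{o(k)}$, and all gaps in $[2^{k-1},2^{k+1}]$ equal $(1+o(1))\gamma_k$. Condition (a) becomes
\begin{equation}\label{div}
\sum_k\frac{\vp(2^k)}{2^k\gamma_k}=+\infty.
\end{equation}

Put $\e:=\theta R/50$. Weyl's estimate for quadratic exponential sums does not depend on the linear and constant terms. So there is $J\in\N$ such that, for all real $x,y$, some $j\in\{0,\dots,J\}$ satisfies
\begin{equation}\label{weyl}
\dist\big(x+jy,\,R(j^2\sqrt2+\Z)\big)<\e.
\end{equation}
Let $\kappa:=1/(100J)$ and $U:=\{e^{t/10}:|\re t|\le\kappa,\ |\im t|\le\kappa\}$.

\emph{One row of disks.} Let $k$ be large, $|\xi|\le1/2$ and $L:=2^ke^{\re\xi/10}$. Put
\[
W:=\bigcup_{j=0}^J\Big([L+3j\gamma_k,\,L+(3j+2)\gamma_k]\cap R(j^2\sqrt2+\Z)\Big).
\]
This set is $R$-separated. For real $a$ with $|a-1|\le\kappa$, choose $n$ with $a\la_n\in[L+\gamma_k/4,L+3\gamma_k/2]$. For $0\le j\le J$ we have
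\[
a\la_{n+3j}=a\la_n+3jag_n+o(1),\qquad|3jag_n-3j\gamma_k|\le\gamma_k/20.
\]
So $a\la_n+3jag_n$ lies in the $j$-th interval above, at distance at least $\gamma_k/5>\e$ from its ends. By \eqref{weyl}, $\dist(a\La,W)<2\e$.

Consider the horizontal row $Z(\xi):=\{10\log(w/2^k)+i\im\xi:w\in W\}$. In the relevant range, the derivative of $w\mapsto10\log(w/2^k)$ lies between $9\cdot2^{-k}$ and $11\cdot2^{-k}$. Hence the disks $\oD(z,2r_k)$, $z\in Z(\xi)$, are disjoint and lie in $\oD(\xi,\rho_k)$, where $\rho_k:=60J\gamma_k2^{-k}$. Moreover, (P2) holds for $a=e^{t/10}$, with some $z\in Z(\xi)$, whenever
\begin{equation}\label{caught}
|\re t|\le\kappa,\qquad|\im t-\im\xi|\le\theta r_k/2.
\end{equation}

\emph{Placing the rows.} Let $\tau'>0$ be small, and put
\[
n_k:=\Big\lfloor\frac{\tau'\vp(2^k)}{\gamma_k}\Big\rfloor,\qquad d_k:=\frac1{4n_k}+i\theta r_k.
\]
For large $k$ we have $n_k\ge k$. Since $\vp(r)=O(r)$, we also have $n_kr_k\le n_k\rho_k\le C\tau'$. By \eqref{div}, finitely many intervals
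\[
[y_k,\,y_k+(n_k-1)\theta r_k],\qquad k\in\K,\quad|y_k|\le\kappa,
\]
cover $[-\kappa,\kappa]$, with $\min\K$ as large as we wish. For $k\in\K$ put $\xi_l:=iy_k+ld_k$, $0\le l<n_k$. When $\tau'$ is small, these points lie in $\oD(0,1/2)$ and form a configuration of radius $\rho_k$. So $Z_k:=\bigcup_lZ(\xi_l)$ is a configuration of radius $r_k$, and (P2) follows from \eqref{caught}.

It remains to check (P1). The function
\[
u(w):=\log^+\Big|\frac{d_k}{4\rho_k}\sin\frac{\pi(w-\xi_0)}{d_k}\Big|
\]
is subharmonic. Since $\rho_k/|d_k|\le C\tau'$ is small, $u$ vanishes on the disks $\oD(\xi_l,\rho_k)$ and is at least $\log(3/2)$ on the circles $|w-\xi_l|=2\rho_k$. On $\oD(0,2)$ it is at most $C(n_k+k)\le Cn_k$. By Lemma \ref{access}(a), the configuration $\{\xi_l\}$ has access at least $c/n_k$. Parts (b) and (d) of that lemma now give
\[
1/q(Z_k)\le Cn_k\rho_k/r_k\le Cn_k\gamma_k\le C\tau'\vp(2^k),
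\]
with $C$ independent of $\tau'$. This is (P1) once $C\tau'\le\tau$. \qed
\medskip

For the whole class $(\Si)$, our results leave the exact power of $\log\log r$ undetermined. In particular, we do not know whether the converse of Theorem \ref{sharp} holds.

\begin{que}
Let $\vp$ be a weight such that $\vp(r)/r$ is non-decreasing for large $r$ and $\int^\infty dr/\vp(r)<+\infty$. Does $CH(\La)$ meet $H_\vp$ for every $\La$ satisfying $(\Si)$?
\end{que}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

\bibitem{Ba} F. Bayart, Common hypercyclic vectors for high-dimensional families of operators, \emph{Int. Math. Res. Not.} (2016), no. 21, 6512--6552.

\bibitem{Bi} G. D. Birkhoff, D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres, \emph{C. R. Acad. Sci. Paris} 189 (1929), 473--475.

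\bibitem{BGLS} L. Buhovsky, A. Gl\"ucksam, A. Logunov and M. Sodin, Translation-invariant probability measures on entire functions, \emph{J. Anal. Math.} 139 (2019), 307--339.

\bibitem{ChS} K. C. Chan and J. H. Shapiro, The cyclic behavior of translation operators on Hilbert spaces of entire functions, \emph{Indiana Univ. Math. J.} 40 (1991), 1421--1449.

\bibitem{CHX} Z. Chen, D. T. Huynh and S.-Y. Xie, Universal entire curves in projective spaces with slow growth, arXiv:2304.04929.

\bibitem{Co} G. Costakis, Approximation by translates of entire functions, in \emph{Complex and Harmonic Analysis}, DEStech Publications, 2007, 213--219.

\bibitem{CS} G. Costakis and M. Sambarino, Genericity of wild holomorphic functions and common hypercyclic vectors, \emph{Adv. Math.} 182 (2004), 278--306.

\bibitem{CTV} G. Costakis, N. Tsirivas and V. Vlachou, Non-existence of common hypercyclic entire functions for certain families of translation operators, arXiv:1412.1461.

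\bibitem{DR} S. M. Duyos-Ruiz, On the existence of universal functions, \emph{Soviet Math. Dokl.} 27 (1983), 9--13.

\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, third edition, North-Holland, 1990.

\bibitem{Mak} N. G. Makarov, On the distortion of boundary sets under conformal mappings, \emph{Proc. London Math. Soc.} (3) 51 (1985), 369--384.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Ne} D. J. Newman, Complements of finite sets of integers, \emph{Michigan Math. J.} 14 (1967), 481--486.

\bibitem{SS} P. Shmerkin and V. Suomala, Spatially independent martingales, intersections, and applications, \emph{Mem. Amer. Math. Soc.} 251 (2018), no. 1195.

\bibitem{T1} N. Tsirivas, Common hypercyclic functions for translation operators with large gaps, \emph{J. Funct. Anal.} 272 (2017); arXiv:1412.0827.

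\bibitem{T2} N. Tsirivas, Existence of common hypercyclic vectors for translation operators, \emph{J. Operator Theory} 80 (2018), 257--294.

\end{thebibliography}

\end{document}
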